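\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Cohen's Idempotent Theorem for Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

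\begin{abstract}
We determine the central idempotents in the convolution algebra of bounded functionals on an arbitrary compact quantum group of Kac type, and with them all central solutions of polynomial convolution equations. A function on the dual object with finitely many values is the Fourier transform of a bounded central functional precisely when it is a finite linear combination of coset functions. These are attached to tensor categories of bimodules over finite-dimensional ergodic actions. The result contains the idempotent theorems of Cohen for compact abelian groups, of Rider for connected compact groups and of Host for discrete groups. For an arbitrary compact group it shows that every central idempotent measure is a finite sum of measures having polynomial densities with respect to Haar measures of closed subgroups with open normalisers.
\end{abstract}

\maketitle

\section{Introduction}

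Among the convolution equations for measures on a compact group $G$, the equation $\mu\star\mu=\mu$ has the longest history. Its solutions in probability measures are the Haar measures of closed subgroups. Without positivity the problem is much harder. For abelian $G$ it was solved by Cohen \cite{Co}: a subset of the dual group is the spectrum of an idempotent measure exactly when it belongs to the Boolean ring generated by the cosets of subgroups. Cohen's theorem has two non-abelian descendants. Host \cite{Ho} proved the same statement for the Fourier--Stieltjes algebra of any locally compact group. Rider \cite{R1,R2} showed that a \emph{central} idempotent measure on a \emph{connected} compact group is a finite sum of measures with polynomial densities on closed normal subgroups, and observed that this fails for some disconnected groups. We know of no earlier description that covers all compact groups.

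The measure algebra of a compact group and the Fourier--Stieltjes algebra of a discrete group are both instances of the convolution algebra $\mathsf A^*$ of a compact quantum group $(\mathsf A,\Delta)$. Convolution equations in $\mathsf A^*$ have been studied mostly for functionals of norm one. Idempotent states are the subject of \cite{FS,SS}, and contractive idempotents of \cite{NSSS,Ka}. Franz, Skalski and Tomatsu \cite{FST}, following Diaconis and Shahshahani \cite{DS}, considered the square roots of the Haar state. They showed that non-trivial roots are accounted for by the hermitian nilpotent elements of $\mathsf A^*$, and that in the absence of these the quantum group is of Kac type and its idempotent states are central.

Here we solve all polynomial convolution equations in the centre of $\mathsf A^*$, with no positivity assumption and no restriction on the norm, for every compact quantum group of Kac type. A central functional satisfies such an equation exactly when its Fourier transform takes finitely many values. We show that a function with finitely many values is the Fourier transform of a bounded central functional if and only if it is a finite linear combination of \emph{coset functions}, cf.\ Theorem \ref{thm-main}. The simplest coset functions are the indicators of cosets of quantum subgroups of the discrete dual. They do not suffice, by Rider's observation. The missing ones come from the tensor subcategories of the category of equivariant $B$-bimodules, where $B$ is a finite-dimensional $C^*$-algebra with an ergodic action, cf.\ Definition \ref{def-coset}. For group duals we recover Host's theorem in the discrete case. For classical groups we obtain an extension of Rider's theorem to all compact groups, cf.\ Corollary \ref{cor-classical}.

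Our starting point is the method of It\^o and Amemiya \cite{IA} and of Host. They translate an idempotent by elements of the dual group, pass to weak limits, and use the fact that integer-valued functions form a discrete set. Translation by a normalised character of dimension greater than one is an averaging operation and destroys integrality. We therefore translate by whole corepresentations. The translates are then matrix-valued, and their limits have coefficients in von Neumann algebras with ergodic actions. The main new step is to show that these coefficients always generate a finite-dimensional algebra, cf.\ Theorem \ref{thm-fd}. Even then one cannot subtract a limit from the original function and remain among integer-valued functions (see Example \ref{ex-S3}), so the usual induction on the norm has to be replaced as well.

The paper is arranged as follows. Section 2 fixes the notation, defines coset functions and computes them in the commutative and cocommutative cases. In Section 3 we check that coset functions are Fourier transforms of bounded functionals. Section 4 introduces the operator-valued translates and their limits, and Section 5 contains the finite-dimensionality theorem. The main result is proved in Section 6. Section 7 collects its consequences, an example and two open problems.

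\section{Preliminaries}

We write $\odot$ for the algebraic tensor product, $\Tr$ for the usual trace on matrices and $\tr$ for the normalised one. A vector $\kappa$ in a Hilbert space is also viewed as an operator defined on $\C$, so that $\kappa^*\kappa'$ is an inner product. Sweedler's notation is used without summation signs.

\subsection{Compact quantum groups}
Throughout, $(\mathsf A,\Delta)$ is a compact quantum group of Kac type \cite{Wo}, with dense Hopf $*$-algebra $\A$, antipode $S$ and Haar state $h$. Thus $S^2=\id$, $S$ commutes with the involution, and $h$ is a trace. We take $\mathsf A$ to be the universal completion of $\A$, so that every positive functional on $\A$ is bounded. A bounded functional on any other completion is also bounded on $\mathsf A$.

Corepresentations $U=(u_{kl})\in B(H_U)\otimes\A$ are finite-dimensional and unitary. We identify $U$ with the right comodule $H_U$ whose matrix of coefficients is $U$. The tensor product is $V\otimes U=V_{13}U_{23}$. The Kac property means that $\bar U=(u_{kl}^*)$ is again unitary. It implies that the partial trace of an intertwiner over the leftmost or the rightmost tensor factor is an intertwiner. The set of classes of irreducible corepresentations is denoted by $\Irr$, and the character of $U$ by $\chi_U$.

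\subsection{Central functionals}
A functional $\mu$ is \emph{central} if $\mu(a_{(1)})a_{(2)}=a_{(1)}\mu(a_{(2)})$ for $a\in\A$. Equivalently,
\[
(\id\otimes\mu)(U)=\hat\mu(U)1,\qquad U\in\Irr,
\]
for a function $\hat\mu:\Irr\to\C$, the \emph{Fourier transform} of $\mu$. Convolution corresponds to the pointwise product. Hence $\mu$ is idempotent if and only if $\hat\mu$ is an indicator function, and $\mu$ is a root of a non-zero polynomial if and only if $\hat\mu$ takes finitely many values. The following averaging argument is well known, cf.\ \cite{Br}.

\begin{lemma}\label{lem-average}
Every bounded central functional is a linear combination of central states.
\end{lemma}

\begin{proof}
Put $\mathrm{ad}(a)=a_{(2)}\otimes a_{(3)}S(a_{(1)})$ and $\nu^\natural=(\nu\otimes h)\circ\mathrm{ad}$. By the orthogonality relations $\nu^\natural(u_{kl})=\delta_{kl}\nu(\chi_U)/\dim U$ for $U\in\Irr$, so $\nu\mapsto\nu^\natural$ is a projection onto the central functionals. Since $h$ is a trace, $\nu^\natural(a^*a)=(\nu\otimes h)(\mathrm{ad}(a)^*\mathrm{ad}(a))$, so this projection preserves positivity.
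\end{proof}

\subsection{Ergodic actions}
By an \emph{ergodic algebra} we mean a unital $*$-subalgebra $\N$ of a $C^*$-algebra, with a $*$-homomorphic coaction $\alpha:\N\to\N\odot\A$, such that $(\id\otimes h)\alpha=\tau(\cdot)1$ for a faithful tracial state $\tau$ on $\N$. The basic example is $B(H_U)$, $U\in\Irr$, with $\alpha(x)=U(x\otimes1)U^*$. The state $\tau$ is the only invariant one. Therefore unital equivariant $*$-homomorphisms between ergodic algebras preserve the traces and are injective.

Let $N$ be the von Neumann algebra generated by $\N$ on $L^2(N)=L^2(\N,\tau)$. We write $\hat n$ for the vector corresponding to $n$, and $\rho(n)$ for the right multiplication by $n$. The coaction defines a direct sum $W$ of corepresentations on $L^2(N)$, and $\alpha(n)=W(n\otimes1)W^*$. This formula extends $\alpha$ to a normal ergodic action on $N$. The spectral subspace of $U\in\Irr$ has dimension at most $(\dim U)^2$, see \cite{BDV}. On it the operator norm is at most $C_U\|\cdot\|_2$, with $C_U$ independent of $\N$, because $\sum_kn_k^*n_k$ is a scalar for any orthonormal basis $(n_k)$ of a finite-dimensional subcomodule.

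Let $(\N_s)$ be a family of ergodic algebras and $\omega$ an ultrafilter on the index set. Consider the bounded families $(n_s)$ with spectrum in a finite subset of $\Irr$ independent of $s$, modulo those tending to zero along $\omega$. By the bounds just recalled they form an ergodic algebra $\prod_\omega\N_s$, the \emph{ultraproduct}, with the trace $\lim_\omega\tau_s$.

For a corepresentation $V$ the algebra $B(H_V)\otimes\N$ carries the coaction
\[
\alpha^V(X)=V_{13}(\id\otimes\alpha)(X)V_{13}^*,
\]
which preserves $\tr\otimes\tau$. Its fixed point algebra $E_V(\N)$ consists of the colinear endomorphisms of the right $\N$-module $H_V\otimes\N$. It is a finite-dimensional $C^*$-algebra, of the same dimension as the space of colinear maps $H_V\to H_V\otimes\N$. In particular
\begin{equation}\label{eq-dimE}
\dim E_U(\N)\le\dim\N,\qquad \dim E_V(B(H_U))\le(\dim V)^2\qquad(U\in\Irr).
\end{equation}
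The formation of $E_V$ commutes with ultraproducts. If $f$ is a minimal projection of $E_V(\N)$, then $f(B(H_V)\otimes\N)f$ is an ergodic algebra.

The proof of the next lemma is an equivariant form of a perturbation argument of Christensen \cite{Ch}.

\begin{lemma}\label{lem-lift}
Let $B$ be a finite-dimensional invariant unital $*$-subalgebra of $\N=\prod_\omega\N_s$. For $\omega$-almost all $s$ there are unital equivariant $*$-homomorphisms $\iota_s:B\to\N_s$ such that $(\iota_s(b))_s$ represents $b$, for every $b\in B$.
\end{lemma}

\begin{proof}
Let $V$ be the corepresentation on $L^2(B)$, let $\lambda$ be the left regular representation of $B$ and let $p$ be the projection onto $\C\hat1$. For an orthonormal basis $b_1,\dots,b_m$ of $B$ put
\[
v=m^{-1/2}\sum_k\hat b_k\hat1^*\otimes b_k^*,\qquad q=m^{-1}\sum_k\rho(b_k)\otimes b_k^*.
\]
The tensor $\sum_kb_k\otimes b_k^*$ is invariant, $\sum_kb_kb_k^*=m$, and $\sum_kbb_k\otimes b_k^*=\sum_kb_k\otimes b_k^*b$ for $b\in B$. Hence $v,q\in E_V(\N)$ and
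\[
v^*v=p\otimes1,\qquad vv^*=q,\qquad v^*(\lambda(b)\otimes1)v=p\otimes b.
\]
Lift the inclusion of $B$ to linear maps $j_s:B\to\N_s$, which we can make colinear by averaging. Replacing $b_k^*$ by $j_s(b_k)^*$ in the second leg gives representatives of $v$ and $q$ in $E_V(\N_s)$, the latter commuting with $\lambda(B)\otimes1$. By functional calculus and polar decomposition we can change them into projections $q_s$, still commuting with $\lambda(B)\otimes1$, and partial isometries $v_s\in E_V(\N_s)$ with $v_s^*v_s=p\otimes1$ and $v_sv_s^*=q_s$. Now define $\iota_s$ by $v_s^*(\lambda(b)\otimes1)v_s=p\otimes\iota_s(b)$.
\end{proof}

\subsection{Coset functions}
Let $B$ be a finite-dimensional $C^*$-algebra with an ergodic coaction. The normalised trace of its regular representation is invariant, so $B$ is an ergodic algebra with this trace as $\tau$. A \emph{$B$-module} will always mean a finite-dimensional equivariant right Hilbert $B$-module. These are the modules $f(H_V\otimes B)$, with $f\in E_V(B)$ a projection, and we view them as Hilbert spaces by means of $\tau$. If $B'$ is a second such algebra, a \emph{$B'$-$B$-bimodule} is a $B$-module $Z$ with a unital equivariant $*$-homomorphism $\lambda:B'\to\mathrm{End}_B(Z)$. Modules and bimodules are completely reducible. They have relative tensor products and conjugates, and these satisfy Frobenius reciprocity. In particular the $B$-$B$-bimodules form a rigid $C^*$-tensor category; see \cite{DY,NY}.

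By a \emph{subcategory} $\D$ we mean a class of $B$-$B$-bimodules which contains $B$ and is closed under isomorphisms, direct sums, summands, conjugates and $\otimes_B$. Irreducible $B$-modules $Y,Y'$ lie in the same \emph{$\D$-coset} if $Y'$ is a summand of $Y\otimes_BZ$ for some $Z\in\D$. This is an equivalence relation.

\begin{definition}\label{def-coset}
Let $B$ and $\D$ be as above and let $\Theta$ be a $\D$-coset. For a $B$-module $X$ let $X_\Theta$ be the sum of its irreducible submodules belonging to $\Theta$. The associated \emph{coset function} is
\[
c_\Theta(U)=\frac{\dim(H_U\otimes B)_\Theta}{\dim(H_U\otimes B)},\qquad U\in\Irr.
\]
\end{definition}

For $B=\C$ a subcategory is given by a quantum subgroup of the discrete dual, that is, by a set $\Lambda\subset\Irr$ which contains the trivial class and is closed under conjugates and summands of tensor products. The coset functions are then the indicators of the cosets $V\Lambda$.

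\subsection{First examples}

\subsubsection{Cocommutative examples}\label{sss-cocomm}
Let $\mathsf A=C^*(\Gamma)$ for a discrete group $\Gamma$. Then $B$ is a twisted group algebra of a finite subgroup $\Gamma_0$, modules are $\Gamma$-graded, and an irreducible one is determined by its support $g\Gamma_0$. The supports of the bimodules in $\D$ make up a subgroup $\Lambda\supset\Gamma_0$. So the coset functions are exactly the indicators of cosets of subgroups of $\Gamma$.

\subsubsection{Commutative examples}
Let $\mathsf A=C(G)$ for a compact group $G$. We write $h_L$ for the Haar measure of a closed subgroup $L$. A \emph{polynomial} on $L$ is a matrix coefficient of a finite-dimensional representation.

\begin{lemma}\label{lem-classical}
Every coset function of $C(G)$ is the Fourier transform of a finite sum of measures $gh_L$, where $L$ is a closed subgroup with open normaliser and $g$ is a polynomial on $L$.
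\end{lemma}

\begin{proof}
The group $G$ permutes the simple summands of $B$ transitively. The stabiliser $K$ of one of them is open, and acts on it through an irreducible projective representation $X_0$. Taking the fibre at this summand identifies $B$-modules with projective representations of $K$ having the same multiplier as $X_0$. Dimensions change by a constant factor, and $H_U\otimes B$ corresponds to $U\otimes X_0$. Each irreducible bimodule is supported on one $G$-orbit in $G/K\times G/K$. Those supported on the diagonal correspond to representations of $K$, acting on modules by the tensor product. So the diagonal part $\D_0$ of $\D$ consists of the representations of $K/L$, for a closed normal subgroup $L$ of $K$.

If irreducible $Z,Z'\in\D$ have the same support, then $\bar Z\otimes_BZ'$ has a non-zero diagonal part. Hence $Z'\subset Z\otimes_BZ_0$ for some $Z_0\in\D_0$. As there are finitely many orbits, a $\D$-coset is a finite union of $\D_0$-cosets, and we may assume $\D=\D_0$.

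The coset of $X$ then consists of the irreducible $X'$ for which $\bar X\otimes X'$ has non-zero $L$-fixed vectors. By Clifford's theorem the ratio $\dim(\bar X\otimes X')^L/\dim X'$ is constant on this coset. Thus $c_\Theta(U)$ is proportional to
\[
\frac1{\dim U}\int_L\chi_U\,\chi_{\bar X\otimes X_0}\,dh_L.
\]
This is the Fourier transform of the average over $G/K$ of the conjugates of the measure $\chi_{\bar X\otimes X_0}h_L$.
\end{proof}

\section{Coset functions as Fourier transforms}

We begin with the easier implication. It is close to the fact that the indicator of a tensor subcategory is a completely positive multiplier, cf.\ \cite{PV}.

\begin{proposition}\label{prop-bounded}
Every coset function is the Fourier transform of a bounded central functional.
\end{proposition}

\begin{proof}
For $B$-modules $X,X'$ the space $\bar X\otimes X'$ is a $B$-$B$-bimodule. Let $p(X,X')$ be the orthogonal projection onto its largest sub-bimodule belonging to $\D$. It is natural in $X$ and $X'$.

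Fix $Y\in\Theta$. The partial trace $(\Tr\otimes\id)p(Y,X)$ is an endomorphism of $X$, natural in $X$. For irreducible $X$ it is a scalar, which by Frobenius reciprocity is non-zero exactly when $X\in\Theta$. For $Z\in\D$ we have $p(Y,X\otimes_BZ)=p(Y,X)\otimes1$, so this scalar is constant on $\Theta$. It follows that $c_\Theta$ is proportional to
\begin{equation}\label{eq-trp}
U\mapsto\Tr p(Y,H_U\otimes B)/\dim U.
\end{equation}

Put $M=Y\oplus B$ and $t=1\oplus\theta\in\mathrm{End}_B(M)$, where $\theta\in\C$. The operators
\[
(\Tr\otimes\id\otimes\Tr)\bigl(p(M,H_V\otimes M)(\bar t\otimes1\otimes t)\bigr)\in B(H_V)
\]
are intertwiners, natural in $V$. So they equal $(\id\otimes\nu_\theta)(V)$ for a central functional $\nu_\theta$ on $\A$. We claim that $\nu_\theta$ is positive. Any $a\in\A$ can be written as $(\Tr\otimes\id)((c\otimes1)U)$ with a corepresentation $U$ and $c\in B(H_U)$. Let $X=H_U\otimes M$ and identify $\bar X\otimes X$ with $B(X)$. Taking $V=\bar U\otimes U$ we get
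\[
\nu_\theta(a^*a)=\Tr\bigl(p(X,X)\circ\mathrm{Ad}(c\otimes t)\bigr),
\]
the trace of an operator on $B(X)$. The range of $p(X,X)$ is a unital $*$-subalgebra of $B(X)$, because $\D$ contains $B$ and is closed under tensor products and conjugates. So $p(X,X)$ is a conditional expectation. A completely positive map with Kraus operators $k_j$ has trace $\sum_j|\Tr k_j|^2\ge0$, and the claim follows.

Hence each $\nu_\theta$ is bounded. It is a polynomial in $\theta$ and $\bar\theta$, and the coefficient of $\theta$ has the Fourier transform \eqref{eq-trp}.
\end{proof}

\section{Operator-valued translates and their limits}

From now until the end of Section 6 we fix a non-zero bounded central functional $\mu$ whose Fourier transform takes finitely many values. If $\pi$ is a representation of $\mathsf A$, we write $V_\pi=(\id\otimes\pi)(V)$ and $\alpha_\pi=(\id\otimes\pi)\alpha$. The first lemma realises $\mu$ in a representation of the Drinfeld double, as in \cite{DFY}.

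\begin{lemma}\label{lem-model}
There are a representation $\pi$ of $\mathsf A$ on a Hilbert space $\HH$, cyclic vectors $\xi,\eta$ with $\mu=\eta^*\pi(\cdot)\xi$, an orthonormal basis $(e_i)$ of $\HH$, and a block diagonal matrix $R=(r_{ij})$ whose blocks are irreducible corepresentations, such that:
\begin{itemize}
\item[(a)] $\xi$ and $\eta$ belong to the space $\HH_0$ of $R$-invariant vectors, and $\eta^*\pi(\cdot)\kappa$ is central for each $\kappa\in\HH_0$;
\item[(b)] for each corepresentation $V$, the operator $V_\pi$ followed by the flip intertwines $V\otimes R$ with $R\otimes V$;
\item[(c)] $\sum_j\pi(r_{ij}^*)e_j=e_i$ for all $i$.
\end{itemize}
Properties \textup{(a)--(c)} also hold for the opposite coproduct, with $R$ replaced by $R^*$ and with $\xi,\eta$ exchanged.
\end{lemma}

\begin{proof}
Let $\nu$ be the sum of the central states given by Lemma \ref{lem-average}, and let $(\pi,\HH,\eta)$ be its GNS triple. Since $|\mu(a)|\le C\|\pi(a^*)\eta\|$, there is $\xi$ with $\mu=\eta^*\pi(\cdot)\xi$. Centrality of $\nu$ gives
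\[
\nu(b_{(2)}^*a_{(2)})\bigl(b_{(3)}S(b_{(1)})\bigr)^*a_{(3)}S(a_{(1)})=\nu(b^*a)1.
\]
So $\delta(\pi(a)\eta)=\pi(a_{(2)})\eta\otimes a_{(3)}S(a_{(1)})$ defines a unitary comodule structure on $\pi(\A)\eta$. Its completion is a direct sum $R$ of irreducible corepresentations. For $\kappa\in\pi(\A)\eta$ we have
\[
\delta(\pi(a)\kappa)=\pi(a_{(2)})\kappa_{(0)}\otimes a_{(3)}\kappa_{(1)}S(a_{(1)}),\qquad \pi(S(\kappa_{(1)}))\kappa_{(0)}=\kappa.
\]
Both identities extend by continuity to each isotypic component, and they are equivalent to (b) and (c). A functional $\nu'$ is central if and only if $(\nu'\otimes\id)\mathrm{ad}=\nu'(\cdot)1$. Applied to $\nu'=\kappa^*\pi(\cdot)\eta$, this says that $\kappa\in\HH_0$ if and only if $\eta^*\pi(\cdot)\kappa$ is central, which gives (a).

The closure of $\pi(\A)\xi$ is invariant under $\pi$ and $R$. Replacing $\HH$ by it, and $\eta$ by its projection, makes both vectors cyclic. Finally, for the opposite coproduct the formula defining $\delta$ yields $(\id\otimes S)\delta$, whose matrix is $R^*$.
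\end{proof}

\begin{definition}
A \emph{point} is a pair $y=(\N,\zeta)$, where $\N$ is an ergodic algebra and $\zeta=\sum_ix_i\otimes e_i$ has \emph{coordinates} $x_i\in\N$ such that $\|y\|^2:=\sum_i\|x_i\|_2^2<\infty$ and
\begin{align}
\alpha(x_j)&=\sum_ix_i\otimes r_{ij}^*\quad\text{for all }j,\label{P1}\\
\zeta n&=\alpha_\pi(n)\zeta\quad\text{for all }n\in\N.\label{P2}
\end{align}
Its \emph{barycentre} is $m(y)=\sum_i\tau(x_i)e_i\in\HH_0$, and its \emph{value} is $\eta^*m(y)$.
\end{definition}

Let us explain \eqref{P2}. By \eqref{P1} the sums $\sum x_i^*x_i$ and $\sum x_ix_i^*$ over one block of $R$ are invariant, hence scalar. Therefore
\begin{equation}\label{eq-scalar}
\sum_ix_i^*x_i=\sum_ix_ix_i^*=\|y\|^21,
\end{equation}
with convergence in norm, and $\zeta$ is a bounded operator $L^2(N)\to L^2(N)\otimes\HH$. We stress that \emph{for any column satisfying \eqref{P1} the operator norm equals the $L^2$-norm}. The coordinates belonging to trivial blocks are scalars and the others have trace zero. So $\kappa^*\zeta=\kappa^*m(y)1$ for $\kappa\in\HH_0$. Every $\kappa\in\HH_0$ is a point, with $\N=\C$.

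The coordinates of a point generate an invariant unital $*$-subalgebra, over which $\zeta$ is again a point. Two points are \emph{equivalent} if these subalgebras are isomorphic by a map matching the coordinates. Such a map is automatically equivariant, so equivalence means that the traces of all words in the $x_i$ and $x_i^*$ agree. We identify equivalent points, and give the set of points the topology of pointwise convergence of these traces.

For a corepresentation $V$ put
\[
\zeta^V=(V_\pi)_{13}\,\zeta_{23},\qquad P_y(V)=\eta^*\zeta^V\in B(H_V)\otimes\N.
\]

\begin{lemma}\label{lem-translate}
The column $\zeta^V$ satisfies \eqref{P1} and \eqref{P2} for the coaction $\alpha^V$, and its coordinates commute with $E_V(\N)$. Each minimal projection $f\in E_V(\N)$ gives a point $\zeta^Vf$ over $f(B(H_V)\otimes\N)f$, of norm $\|y\|$. The element $P_y(V)$ lies in the centre of $E_V(\N)$, and its eigenvalues are the values of these points.
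\end{lemma}

\begin{proof}
Condition \eqref{P1} says that $\zeta$, followed by the flip, intertwines $W$ with $R\otimes W$. By Lemma \ref{lem-model}(b), $\zeta^V$ intertwines in the same way $V\otimes W$ with $R\otimes V\otimes W$. This is \eqref{P1} for $\alpha^V$. Next,
\[
\zeta^VX=V_\pi(\id\otimes\alpha_\pi)(X)\zeta=\alpha^V_\pi(X)\zeta^V,
\]
which for fixed $X$ reads $\zeta^VX=(X\otimes1)\zeta^V$. The rest follows from $(\zeta^V)^*\zeta^V=\|y\|^21$ and $\eta\in\HH_0$.
\end{proof}

We call the points $\zeta^Vf$ the \emph{translates} of $y$ by $V$, and the set of all translates the \emph{orbit} of $y$. Equivalent projections give equivalent translates. If $\N$ is enlarged and $f'\le f$ is a minimal projection for the larger algebra, then $x\mapsto xf'$ is an equivariant homomorphism on the algebra generated by the coordinates of $\zeta^Vf$. So the set of translates by $V$ depends only on the class of $y$. Since $(\zeta^V)^{V'}=\zeta^{V'\otimes V}$, a translate of a translate is a translate.

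The letter $F$ will denote a finite subset of $\C$ containing $0$ and $1$. Let $\PP_F$ be the set of points all of whose translates have values in $F$. A point is \emph{finitely valued} if it lies in some $\PP_F$. A vector $\kappa\in\HH_0$ lies in $\PP_F$ exactly when the Fourier transform of $\eta^*\pi(\cdot)\kappa$ has values in $F$. In particular $\xi$ is finitely valued. Put
\[
\varepsilon_F=\min\{|s-t|:s,t\in F,\ s\ne t\}/\|\eta\|.
\]

\begin{lemma}\label{lem-rigid}
Let $y=(\N,\zeta)$ and $y'=(\N',\zeta')$ belong to $\PP_F$, where $\N'$ is an invariant unital $*$-subalgebra of $\N$. If $\|\zeta-\zeta'\|_2<\varepsilon_F$, then $\zeta=\zeta'$. In particular a non-zero point of $\PP_F$ has norm at least $\varepsilon_F$.
\end{lemma}

\begin{proof}
The column $\zeta-\zeta'$ satisfies \eqref{P1}, so its operator norm is less than $\varepsilon_F$. Thus $\|P_y(V)-P_{y'}(V)\|<\varepsilon_F\|\eta\|$. Both elements are normal, with spectrum in $F$. They commute, since both lie in $E_V(\N)$ and the first is central. Hence they are equal. This gives $\eta^*\pi(a)(\zeta-\zeta')=0$ for all $a\in\A$, and $\eta$ is cyclic.
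\end{proof}

\begin{lemma}\label{lem-compact}
Let $y_s=(\N_s,\zeta_s)$ be a bounded family in $\PP_F$, with coordinates $x_{s,i}$, and let $\omega$ be an ultrafilter. The elements $x_i=(x_{s,i})_s\in\prod_\omega\N_s$ are the coordinates of a point $y\in\PP_F$, and $y=\lim_\omega y_s$. The norm is lower semicontinuous on $\PP_F$, and closed balls are compact.
\end{lemma}

\begin{proof}
Clearly $\sum_i\|x_i\|_2^2\le\lim_\omega\|y_s\|^2$ and \eqref{P1} holds. Let $\kappa$ lie in a finite sum of isotypic components of $\HH$. Approximating it by finite combinations of the $e_i$, and using $\|\kappa^*\zeta_s\|\le\|\kappa\|\|y_s\|$, we see that $\kappa^*\zeta=(\kappa^*\zeta_s)_s$. This applies to $\kappa=\pi(a)^*e_i$ and to $\kappa=\pi(a)^*\eta$, $a\in\A$. The first choice shows that \eqref{P2}, which reads $x_in=n_{(0)}\,e_i^*\pi(n_{(1)})\zeta$, passes to the limit. The second shows that $P_y(V)=(P_{y_s}(V))_s$, so its spectrum lies in $F$. The remaining assertions are immediate.
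\end{proof}

Let $\kappa\in\HH_0\cap\PP_F$. The map $U\mapsto(B(H_U),\kappa^U)$ extends to a continuous map $\omega\mapsto\kappa_\omega$ from the space $\beta\Irr$ of ultrafilters on $\Irr$ to $\PP_F$.

\begin{lemma}\label{lem-ultra}
For $\omega\in\beta\Irr$ and a corepresentation $V$ there are $\omega_1,\dots,\omega_n\in\beta\Irr$ such that, for every finitely valued $\kappa\in\HH_0$, the translates of $\kappa_\omega$ by $V$ are $\kappa_{\omega_1},\dots,\kappa_{\omega_n}$.
\end{lemma}

\begin{proof}
Decompose $V\otimes U=U_1\oplus\dots\oplus U_n$ into irreducibles. By \eqref{eq-dimE}, $n$ is constant for $\omega$-almost all $U$. The projections onto the summands define minimal projections $f_1,\dots,f_n$ of $E_V(\prod_\omega B(H_U))$ with sum $1$. The translate of $\kappa_\omega$ given by $f_j$ is $\lim_\omega\kappa^{U_j}$. So we let $\omega_j$ be the image of $\omega$ under $U\mapsto U_j$.
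\end{proof}

\section{Finite-dimensionality of the limits}

We will show that the coordinates of a finitely valued point generate a finite-dimensional algebra. Condition \eqref{P2} makes this algebra amenable, while finiteness of $F$ produces a spectral gap. The first step is an argument of Choquet--Deny type. Related ideas appear in the amenability theorem for unitarily braided categories \cite{LR}, and in the theory of Poisson boundaries of finite von Neumann algebras \cite{DP}.

\begin{lemma}\label{lem-injective}
Let $y=(\N,\zeta)$ be a point whose coordinates generate $\N$. Then $N$ is injective.
\end{lemma}

\begin{proof}
We may assume $\|y\|=1$. Consider the normal unital completely positive map $\Phi(T)=\sum_ix_i^*Tx_i$ on $B(L^2(N))$. Its powers are $\Phi^k(T)=\zeta_k^*(T\otimes1)\zeta_k$, where
\[
\zeta_k=\sum x_{i_1}\cdots x_{i_k}\otimes e_{i_1}\otimes\dots\otimes e_{i_k}
\]
is an isometry. By \eqref{P2}, $\zeta_kn=\alpha_{\pi_k}(n)\zeta_k$, where $\pi_k$ is the $k$-th convolution power of $\pi$.

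Suppose $\Phi(T)=T$. Then $\sum_i[T,x_i]^*[T,x_i]=\Phi(T^*T)-T^*T$. Applying $\Phi^k$ and summing over $k$, we find that $([T,x_i]\otimes1)\zeta_k\to0$ strongly as $k\to\infty$, for every $i$. On the other hand, for all $j$ and $k$,
\[
[T,x_j]=\zeta_k^*\,[T\otimes1,\alpha_{\pi_k}(x_j)]\,\zeta_k=\sum_i\zeta_k^*\bigl(1\otimes\pi_k(r_{ij}^*)\bigr)\bigl([T,x_i]\otimes1\bigr)\zeta_k.
\]
The sum is finite and $\|\pi_k(r_{ij}^*)\|\le1$, so $[T,x_j]=0$. The same applies to $T^*$. Thus the fixed points of $\Phi$ are exactly the commutant of $N$. A cluster point of the Ces\`aro means of $(\Phi^k)$ is a norm one projection onto this commutant, which is anti-isomorphic to $N$.
\end{proof}

\begin{theorem}\label{thm-fd}
The coordinates of a finitely valued point generate a finite-dimensional $*$-algebra.
\end{theorem}

\begin{proof}
Let $y=(\N,\zeta)\in\PP_F$, with $\N$ generated by the coordinates. We work in $B(L^2(N))\bar\otimes N$, with the action $\alpha^W$, and compare two columns over this algebra:
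\[
\zeta_{13}=\sum_i(x_i\otimes1)\otimes e_i\qquad\text{and}\qquad\zeta^W=(W_\pi)_{13}\,\zeta_{23}.
\]
Both satisfy \eqref{P1}. For the first this holds because $n\mapsto n\otimes1$ is equivariant. For the second it is Lemma \ref{lem-translate}, applied to the finite-dimensional subcorepresentations of $W$. Therefore
\[
Q=(\zeta_{13}-\zeta^W)^*(\zeta_{13}-\zeta^W)
\]
is fixed by $\alpha^W$.

\emph{Step 1: $Q$ is not invertible.} By \eqref{P1} and Lemma \ref{lem-model}(c), $W_\pi$ fixes the vector $\zeta\hat1=\sum_j\hat x_j\otimes e_j$. Hence for $n\in\N$
\[
W_\pi\sum_j\rho(x_j)\hat n\otimes e_j=W_\pi(n\otimes1)\zeta\hat1=\alpha_\pi(n)\zeta\hat1=\zeta\hat n.
\]
Since $W_\pi$ is unitary, it follows that
\begin{equation}\label{eq-Q}
Q=\sum_i|\rho(x_i)\otimes1-1\otimes x_i|^2=2\|y\|^2-\sum_i\bigl(\rho(x_i^*)\otimes x_i+\rho(x_i)\otimes x_i^*\bigr).
\end{equation}
By \eqref{eq-scalar} the series converge in $\rho(N)\otimes_{\min}N$. For an injective $N$ the product map $\rho(N)\odot N\to B(L^2(N))$ is continuous in the minimal norm \cite{Cn,EL}, see also \cite{BO}. The image of $Q$ under this map annihilates $\hat1$. So $0$ is in the spectrum of $Q$, and the spectral projection $q$ of $Q$ for $[0,\varepsilon_F^2/4]$ is non-zero. It lies in $\rho(N)\bar\otimes N$ and is fixed by $\alpha^W$.

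\emph{Step 2: $Qq=0$.} Let $V$ be a corepresentation. In $B(H_V\otimes L^2(N))\bar\otimes N$ consider
\[
P_1=\eta^*V_\pi\zeta_{13}=P_y(V)\otimes1,\qquad P_2=\eta^*V_\pi\zeta^W,\qquad\tilde q=1\otimes q.
\]
All three are fixed by $\alpha^{V\otimes W}$. The operator $P_2$ restricts to $P_y(V\otimes W')$ for each finite-dimensional $W'\subset W$. So it is normal with spectrum in $F$. By Lemma \ref{lem-translate} it commutes with the corresponding compressions of every fixed element, hence with $P_1$ and $\tilde q$. The operator $P_1$ is also normal with spectrum in $F$, and it commutes with $\tilde q$ because $N$ commutes with $\rho(N)$. Moreover
\[
\|(P_1-P_2)\tilde q\|\le\|\eta\|\,\|(\zeta_{13}-\zeta^W)q\|\le\|\eta\|\varepsilon_F/2.
\]
Therefore $(P_1-P_2)\tilde q=0$. As $V$ is arbitrary and $\eta$ is cyclic, $(\zeta_{13}-\zeta^W)q=0$.

\emph{Step 3.} The last expression in \eqref{eq-Q} does not change when each $x_i$ is replaced by $x_i^*$. So $Qq=0$ gives
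\[
(\rho(n)\otimes1)q=(1\otimes n)q
\]
for $n=x_i$ and $n=x_i^*$, and then for all $n\in\N$. Let $\psi$ be the vector state of $\hat1$, which is faithful on $\rho(N)$. The element $(\psi\otimes\id)(q)$ is the compression of $q$ to the trivial subcorepresentation of $W$. It is therefore fixed by $\alpha$, and equals a scalar $c>0$. We obtain
\[
(\psi\otimes\id)\bigl((\rho(n)\otimes1)q\bigr)=cn,\qquad n\in\N.
\]
The left-hand side defines a Hilbert--Schmidt operator on $L^2(N)$, with integral kernel $q(\hat1\otimes\hat1)$. Hence $L^2(N)$ is finite-dimensional.
\end{proof}

\begin{corollary}\label{cor-isolated}
Suppose a net $y_s$ converges to $y$ in $\PP_F$ and $\limsup\|y_s\|^2<\|y\|^2+\varepsilon_F^2$. Then $y_s=y$ eventually.
\end{corollary}

\begin{proof}
Otherwise there is an ultrafilter $\omega$ containing the tails of the net and the set $\{s:y_s\ne y\}$. Realise $y=(B,\zeta)$ in the ultraproduct as in Lemma \ref{lem-compact}, with $B$ generated by the coordinates. By Theorem \ref{thm-fd} and Lemma \ref{lem-lift} there are lifts $\iota_s:B\to\N_s$. Each coordinate of $\zeta_s-\iota_s(\zeta)$ tends to zero, so
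\[
\lim_\omega\|\zeta_s-\iota_s(\zeta)\|_2^2=\lim_\omega\|y_s\|^2-\|y\|^2<\varepsilon_F^2.
\]
Lemma \ref{lem-rigid} gives $\zeta_s=\iota_s(\zeta)$ for $\omega$-almost all $s$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-barycentre}
The barycentre of a finitely valued point is finitely valued.
\end{corollary}

\begin{proof}
Let $y=(B,\zeta)\in\PP_F$ with $B$ finite-dimensional. The Fourier transform of $\eta^*\pi(\cdot)m(y)$ is
\begin{equation}\label{eq-bary}
U\mapsto(\tr\otimes\tau)P_y(U).
\end{equation}
It suffices to show that this function is constant on a member of any given $\omega\in\beta\Irr$.

By the last assertion of Lemma \ref{lem-model}, everything proved so far applies to the opposite coproduct, with $\xi$ and $\eta$ exchanged. Its irreducible corepresentations are the $U^*$, which act on $B(H_U)$ by $\alpha'(x)=U^*(x\otimes1)U$. The vector $\eta$ is finitely valued there, as $\xi^*U_\pi^*\eta=\overline{\hat\mu(U)}1$. By Theorem \ref{thm-fd}, the families $(e_i^*U_\pi^*\eta)_U$ generate a finite-dimensional $*$-subalgebra $B'$ of the corresponding ultraproduct. Let $\iota_U:B'\to B(H_U)$ be $\alpha'$-equivariant lifts.

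We have $P_y(U)=\sum_i(e_i^*U_\pi^*\eta)^*\otimes x_i$, with norm convergence uniform in $U$. So the family $(P_y(U))_U$ represents a normal element $P\in B'\otimes B$ with spectrum in $F$. An element $X$ lies in $E_U(B)$ if and only if $(\id\otimes\alpha)(X)$ and $(\alpha'\otimes\id)(X)$ agree up to the order of the legs. This condition passes to $P$, and from $P$ to $X_U=(\iota_U\otimes\id)(P)$. Hence $X_U$ commutes with $P_y(U)$. Both are normal with spectrum in $F$, and their difference tends to zero. So they coincide for $\omega$-almost all $U$. For these $U$ the function \eqref{eq-bary} equals $(\tau\otimes\tau)(P)$.
\end{proof}

\section{A structure theorem}

Call a bounded subset of $\PP_F$ \emph{thin} if it has no accumulation point other than $0$. By compactness, for $\kappa\in\HH_0$ and $t>0$ a thin set contains only finitely many points $y$ with $|\kappa^*m(y)|\ge t$. An \emph{elementary vector} is the barycentre of a finitely valued point whose orbit is thin. We first relate elementary vectors to coset functions, and then show that $\xi$ lies in their linear span.

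\begin{proposition}\label{prop-elementary}
If $\kappa$ is elementary, then the Fourier transform of $\eta^*\pi(\cdot)\kappa$ is a finite linear combination of coset functions.
\end{proposition}

\begin{proof}
Let $\kappa=m(y)$, where $y=(B,\zeta)\in\PP_F$ has a thin orbit and $B$ is finite-dimensional. For a $B$-module $Y=f(H_V\otimes B)$ put $\zeta_Y=\zeta^Vf$, a column over $\mathrm{End}_B(Y)$. By Lemma \ref{lem-translate} it is natural in $Y$, and in particular independent of the presentation. The translates of $y$ are the $\zeta_Y$ with $Y$ irreducible.

Let $(B',\zeta')$ be another point over a finite-dimensional algebra. Call a $B'$-$B$-bimodule $Z$ \emph{matched} if $\zeta_Z=\lambda(\zeta')$. In that case
\begin{equation}\label{eq-matched}
\zeta_{Y\otimes_{B'}Z}=\zeta'_Y\otimes1
\end{equation}
for every $B'$-module $Y$. This is clear for $Y=H_V\otimes B'$ and follows in general by naturality. So sums, summands and tensor products of matched bimodules are matched. The same holds for conjugates. Indeed, take $Y=\bar Z$ in \eqref{eq-matched} and let $\gamma:B\to\bar Z\otimes_{B'}Z$ be the coevaluation. As $\gamma$ is an equivariant bimodule map,
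\[
(\zeta'_{\bar Z}\otimes1)\gamma=\zeta_{\bar Z\otimes_{B'}Z}\,\gamma=\gamma\,\zeta_B=(\lambda(\zeta)\otimes1)\gamma.
\]
The conjugate equations now give $\zeta'_{\bar Z}=\lambda(\zeta)$.

Thus the $B$-$B$-bimodules matching $y$ with itself form a subcategory $\D$. By \eqref{eq-matched}, modules in one $\D$-coset give equivalent translates. Conversely, suppose that $\zeta_Y$ and $\zeta_{Y'}$ are both equivalent to $(B',\zeta')$, with $B'$ generated by the coordinates. Then $Y$ and $Y'$ are matched $B'$-$B$-bimodules. So $Z=\bar Y\otimes_{B'}Y'$ belongs to $\D$, and $Y'\subset Y\otimes_BZ$. Hence the $\D$-cosets are in bijection with the points of the orbit of $y$.

Let $v_\Theta\in F$ be the value of the point corresponding to $\Theta$. As the orbit is thin, $v_\Theta\ne0$ for only finitely many $\Theta$. The operator $P_y(U)$ acts on $(H_U\otimes B)_\Theta$ as the scalar $v_\Theta$, and $\tr\otimes\tau$ is the normalised trace on $H_U\otimes B$. So the function \eqref{eq-bary} equals $\sum_\Theta v_\Theta c_\Theta$.
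\end{proof}

For $\omega\in\beta\Irr$ define a positive contraction $L_\omega$ on $\HH_0$ by
\[
\kappa'^*L_\omega\kappa=\lim_J\lim_{U\to\omega}\tr\bigl((\kappa'^U)^*p_J\kappa^U\bigr).
\]
Here $J$ increases over the finite unions of blocks of $R$, and $p_J$ is the projection onto the span of $\{e_i:i\in J\}$. For every $\kappa\in\HH_0$ the function $\omega\mapsto\kappa^*L_\omega\kappa$ is a supremum of continuous functions, so it is lower semicontinuous. If $\kappa$ is finitely valued, then $\kappa^*L_\omega\kappa=\|\kappa_\omega\|^2$.

\begin{lemma}\label{lem-eigen}
Each $L_\omega$ maps each elementary vector to a multiple of itself.
\end{lemma}

\begin{proof}
Let $y=(B,\zeta)$ be finitely valued with a thin orbit, and let $B$ be finite-dimensional. For $U\in\Irr$ choose minimal projections $f_{U,1},\dots,f_{U,n}$ of $E_U(B)$ with sum $1$. By \eqref{eq-dimE} we may assume that $n$ is constant. For each $j$ the point $\zeta^Uf_{U,j}$ either is the same for $\omega$-almost all $U$, or tends to $0$. Let $g_U$ be the sum of the projections of the first kind. Then
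\[
\lim_J\lim_{U\to\omega}\|p_J\zeta^U-\zeta^Ug_U\|=0.
\]
We have $m(y)^U=(\id\otimes\tau)(\zeta^U)$, and $(\kappa^U)^*\zeta^U=\kappa^*m(y)1$ for $\kappa\in\HH_0$. Hence
\[
\kappa^*L_\omega m(y)=\lim_{U\to\omega}(\tr\otimes\tau)\bigl((\kappa^U)^*\zeta^Ug_U\bigr)=\kappa^*m(y)\lim_{U\to\omega}(\tr\otimes\tau)(g_U).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-return}
Let $\kappa\in\HH_0$ be finitely valued. Suppose that $\kappa_\omega$ is non-zero and has a thin orbit. Then $L_\omega\kappa=m(y')$ for a translate $y'$ of $\kappa_\omega$.
\end{lemma}

\begin{proof}
Write $\kappa_\omega=(B,\zeta)$ with $B\subset\prod_\omega B(H_U)$ finite-dimensional, and choose lifts $\iota_U:B\to B(H_U)$. Each coordinate of $\kappa^U-\iota_U(\zeta)$ tends to zero, and the tails of $\iota_U(\zeta)$ are uniformly small. Therefore, in the weak topology,
\[
L_\omega\kappa=\lim_{U\to\omega}(\tr\otimes\id)\bigl(U_\pi^*\iota_U(\zeta)\bigr)
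\]
when both sides are tested against $\HH_0$.

Let $\Omega$ be the canonical invariant unit vector of $\bar U\otimes U$. Then $\psi(X)=\Omega^*(\id\otimes\iota_U)(X)\Omega$ is an $\alpha^{\bar U}$-invariant state on $B(H_{\bar U})\otimes B$, and
\[
(\tr\otimes\id)\bigl(U_\pi^*\iota_U(\zeta)\bigr)=\frac1{\dim U}\sum_{i,k,l}\iota_U(x_i)_{kl}\,\pi(u_{kl}^*)e_i=(\psi\otimes\id)(\zeta^{\bar U}).
\]
Since $U$ is irreducible, $\Omega$ is an eigenvector of every self-intertwiner of $\bar U\otimes U$. So $\psi$ is multiplicative on $E_{\bar U}(B)$, and $\psi(f)=1$ for some minimal projection $f$ of this algebra. On the corner of $f$ the state $\psi$ must be the invariant trace. Thus the vector above is $m(y_U)$, where $y_U=\zeta^{\bar U}f$.

Finally $\lim_\omega\kappa^*m(y_U)=\|\kappa_\omega\|^2>0$. As the orbit is thin, $y_U$ is the same point $y'$ for $\omega$-almost all $U$.
\end{proof}

\begin{theorem}\label{thm-main}
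Let $(\mathsf A,\Delta)$ be a compact quantum group of Kac type, in its universal form, and let $\varphi:\Irr\to\C$ take finitely many values. Then $\varphi$ is the Fourier transform of a bounded central functional on $\mathsf A$ if and only if it is a finite linear combination of coset functions.

In particular, the Fourier transforms of the central idempotents of $\mathsf A^*$ are exactly the $\{0,1\}$-valued functions in the linear span of the coset functions.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop-bounded}. For necessity let $\varphi=\hat\mu\ne0$, and keep the notation above. By Proposition \ref{prop-elementary} it is enough to show that $\xi$ is a finite linear combination of elementary vectors. Choose $F$ with $\xi\in\PP_F$, and consider the closed sets
\[
\Sigma_k=\{\omega\in\beta\Irr:\|\xi_\omega\|^2\le k\varepsilon_F^2\},\qquad k=0,1,2,\dots
\]
We construct increasing subspaces $\mathcal V_k\subset\HH_0$, each spanned by finitely many elementary vectors, such that the component $\xi^{(k)}$ of $\xi$ orthogonal to $\mathcal V_k$ satisfies
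\begin{equation}\label{eq-induction}
L_\omega\xi^{(k)}=0\qquad\text{for all }\omega\in\Sigma_k.
\end{equation}
This will finish the proof. Indeed, for large $k$ the set $\Sigma_k$ contains the principal ultrafilter of the trivial corepresentation, for which $L_\omega=1$.

Put $\mathcal V_0=\{0\}$. Then \eqref{eq-induction} holds because $L_\omega$ is positive. Suppose $\mathcal V_k$ has been found, and write $\kappa=\xi^{(k)}$ and $\kappa'=\xi-\kappa\in\mathcal V_k$. By Corollary \ref{cor-barycentre}, $\kappa\in\PP_{F'}$ for some finite set $F'$. Let
\[
\mathcal Y=\{\kappa_\omega:\omega\in\Sigma_{k+1}\}\subset\PP_{F'}.
\]
Translation preserves norms, so Lemma \ref{lem-ultra}, applied to both $\xi$ and $\kappa$, shows that $\mathcal Y$ contains the orbit of each of its points.

We claim that $\mathcal Y$ is thin. If not, compactness of $\Sigma_{k+1}$ gives a net $\omega_s\to\omega$ in $\Sigma_{k+1}$ such that $\kappa_{\omega_s}\ne\kappa_\omega$ for all $s$, and $\kappa_\omega\ne0$. By \eqref{eq-induction}, $\omega\notin\Sigma_k$. Hence
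\[
\|\xi_{\omega_s}\|^2\le(k+1)\varepsilon_F^2<\|\xi_\omega\|^2+\varepsilon_F^2,
\]
and Corollary \ref{cor-isolated} shows that $\xi_{\omega_s}=\xi_\omega$ eventually. By Lemma \ref{lem-eigen} every $L_{\omega'}$ leaves $\mathcal V_k$ invariant, so
\[
\|\xi_{\omega'}\|^2=\|\kappa_{\omega'}\|^2+\kappa'^*L_{\omega'}\kappa',\qquad\omega'\in\beta\Irr.
\]
The last term is lower semicontinuous in $\omega'$. It follows that $\limsup\|\kappa_{\omega_s}\|\le\|\kappa_\omega\|$. Corollary \ref{cor-isolated}, now for $F'$, gives $\kappa_{\omega_s}=\kappa_\omega$ eventually. This contradiction proves the claim.

Let $\omega\in\Sigma_{k+1}$. If $\kappa_\omega=0$, then $L_\omega\kappa=0$. Otherwise Lemma \ref{lem-return} gives $L_\omega\kappa=m(y')$ with $y'\in\mathcal Y$, and by Lemma \ref{lem-rigid}
\[
\kappa^*m(y')=\|\kappa_\omega\|^2\ge\varepsilon_{F'}^2.
\]
Only finitely many points of the thin set $\mathcal Y$ satisfy $|\kappa^*m(y')|\ge\varepsilon_{F'}^2$, and their barycentres are elementary. Let $\mathcal V_{k+1}$ be spanned by these barycentres and $\mathcal V_k$, and let $p$ be the projection onto it. By Lemma \ref{lem-eigen}, $p$ commutes with every $L_\omega$. So for $\omega\in\Sigma_{k+1}$
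\[
L_\omega\xi^{(k+1)}=L_\omega(1-p)\kappa=(1-p)L_\omega\kappa=0.\qedhere
\]
\end{proof}

\section{Compact groups, torsion-free duals and open problems}

For $\mathsf A=C^*(\Gamma)$ all functionals are central, and by \ref{sss-cocomm} Theorem \ref{thm-main} is the theorem of Cohen and Host for the discrete group $\Gamma$. In the commutative case Lemma \ref{lem-classical} gives the following statement.

\begin{corollary}\label{cor-classical}
Let $G$ be any compact group. Let $\mu$ be a central measure on $G$ which is idempotent or, more generally, a root of a non-zero convolution polynomial. Then
\[
\mu=g_1h_{L_1}+\dots+g_nh_{L_n},
\]
where each $L_j$ is a closed subgroup with finitely many conjugates and $g_j$ is a polynomial on $L_j$.
\end{corollary}

If $G$ is connected, the subgroups $L_j$ are normal, as in Rider's theorem. The next example shows that in general they need not be normal, and that the parts of $\mu$ carried by subgroups of different dimensions need not have integer-valued transforms. This is why we had to allow arbitrary finite sets $F$.

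\begin{example}\label{ex-S3}
Let $T=\{t\in\mathbb T^3:t_1t_2t_3=1\}$ and $G=T\rtimes S_3$. For a transposition $\sigma$ let $L_\sigma$ be generated by $\sigma$ and the circle $\{t\,\sigma(t)^{-1}:t\in T\}$. The three subgroups $L_\sigma$ form a conjugacy class, so $\nu=\sum_\sigma h_{L_\sigma}$ is central, and $\hat\nu(U)=3\dim H_U^{L_\sigma}/\dim U$.

A character of $T$ is trivial on the above circle exactly when it is fixed by $\sigma$. Hence $\hat\nu$ vanishes on the six-dimensional irreducible representations, and equals $0$ or $1$ on the three-dimensional ones. On the trivial, the sign and the two-dimensional representation of $S_3$ it equals $3$, $0$ and $3/2$. If $\chi$ is the character of the last one, then
\[
\mu=\nu-3(1+\chi)h_G
\]
is a central idempotent. Its singular part $\nu$ has the Fourier coefficient $3/2$. This part is carried by one-dimensional subgroups, and $G$ has no closed normal subgroup of dimension one.
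\end{example}

The discrete dual of $(\mathsf A,\Delta)$ is called \emph{torsion-free} \cite{Me} if every finite-dimensional ergodic algebra is of the form $B(H_X)$, $X\in\Irr$. The free orthogonal and free unitary quantum groups have this property, see \cite{AD}. In this case only quantum subgroups of the dual itself are needed.

\begin{corollary}
Let $(\mathsf A,\Delta)$ be of Kac type with a torsion-free dual. A function on $\Irr$ with finitely many values is the Fourier transform of a bounded central functional if and only if it is a finite linear combination of functions
\[
U\mapsto\frac{\dim(U\otimes X)_{V\Lambda}}{\dim(U\otimes X)},
\]
where $\Lambda$ is a quantum subgroup of the dual and $V,X\in\Irr$.
\end{corollary}

\begin{proof}
For $B=B(H_X)$ the modules are the spaces $H_V\otimes\bar H_X$ and the bimodules are the spaces $H_X\otimes H_V\otimes\bar H_X$, with $V$ a corepresentation. These identifications respect tensor products, and $H_U\otimes B$ corresponds to $U\otimes X$.
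\end{proof}

\begin{remark}
Centrality is a natural restriction. If $\mu$ is any idempotent, then so is $\mu+\mu\star\nu-\mu\star\nu\star\mu$ for every $\nu\in\mathsf A^*$, so a non-central idempotent can be perturbed by nilpotent terms built from arbitrary functionals. When the Haar state has no non-trivial square root, there are no non-zero hermitian nilpotent functionals and the quantum group is of Kac type \cite[Theorems 3.8 and 5.1]{FST}. Idempotents in a ring without non-zero nilpotents are central, so in that case Theorem \ref{thm-main} describes all hermitian idempotents of $\mathsf A^*$.
\end{remark}

The Kac property was used in Lemma \ref{lem-average}, and through the traciality of the limit algebras in Theorem \ref{thm-fd}. We do not know whether it can be dropped.

\begin{problem}
Does Theorem \ref{thm-main} hold for all compact quantum groups, with quantum dimensions in Definition \ref{def-coset}?
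\end{problem}

Our proof relies on compactness and gives no estimates. For the theorems of Cohen and Host, quantitative versions were found by Green and Sanders \cite{GS} and by Sanders \cite{Sa}.

\begin{problem}
Can the number of coset functions needed to represent a central idempotent $\mu$ be bounded in terms of $\|\mu\|$ alone?
\end{problem}

\begin{thebibliography}{NSSS}

\bibitem[AD]{AD} Y.~Arano and K.~De Commer, Torsion-freeness for fusion rings and tensor $C^*$-categories, \emph{J. Noncommut. Geom.} 13 (2019).

\bibitem[BDV]{BDV} J.~Bichon, A.~De Rijdt and S.~Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006).

\bibitem[Br]{Br} M.~Brannan, Approximation properties for free orthogonal and free unitary quantum groups, \emph{J. Reine Angew. Math.} 672 (2012).

\bibitem[BO]{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

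\bibitem[Ch]{Ch} E.~Christensen, Subalgebras of a finite algebra, \emph{Math. Ann.} 243 (1979).

\bibitem[Coh]{Co} P.~J.~Cohen, On a conjecture of Littlewood and idempotent measures, \emph{Amer. J. Math.} 82 (1960).

\bibitem[Con]{Cn} A.~Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976).

\bibitem[DP]{DP} S.~Das and J.~Peterson, Poisson boundaries of $\mathrm{II}_1$ factors, \emph{Compos. Math.} 158 (2022).

\bibitem[DFY]{DFY} K.~De Commer, A.~Freslon and M.~Yamashita, CCAP for universal discrete quantum groups, \emph{Comm. Math. Phys.} 331 (2014).

\bibitem[DY]{DY} K.~De Commer and M.~Yamashita, Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces I. General theory, \emph{Theory Appl. Categ.} 28 (2013).

\bibitem[DS]{DS} P.~Diaconis and M.~Shahshahani, On square roots of the uniform distribution on compact groups, \emph{Proc. Amer. Math. Soc.} 98 (1986).

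\bibitem[EL]{EL} E.~G.~Effros and E.~C.~Lance, Tensor products of operator algebras, \emph{Adv. Math.} 25 (1977).

\bibitem[FS]{FS} U.~Franz and A.~Skalski, On idempotent states on quantum groups, \emph{J. Algebra} 322 (2009).

\bibitem[FST]{FST} U.~Franz, A.~Skalski and R.~Tomatsu, On square roots of the Haar state on compact quantum groups, arXiv:1012.2004.

\bibitem[GS]{GS} B.~Green and T.~Sanders, A quantitative version of the idempotent theorem in harmonic analysis, \emph{Ann. of Math.} 168 (2008).

\bibitem[Ho]{Ho} B.~Host, Le th\'eor\`eme des idempotents dans $B(G)$, \emph{Bull. Soc. Math. France} 114 (1986).

\bibitem[IA]{IA} T.~It\^o and I.~Amemiya, A simple proof of the theorem of P.~J.~Cohen, \emph{Bull. Amer. Math. Soc.} 70 (1964).

\bibitem[Ka]{Ka} P.~Kasprzak, Shifts of group-like projections and contractive idempotent functionals for locally compact quantum groups, \emph{Internat. J. Math.} 29 (2018).

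\bibitem[LR]{LR} R.~Longo and J.~E.~Roberts, A theory of dimension, \emph{$K$-Theory} 11 (1997).

\bibitem[Me]{Me} R.~Meyer, Homological algebra in bivariant $K$-theory and other triangulated categories II, \emph{Tbil. Math. J.} 1 (2008).

\bibitem[NY]{NY} S.~Neshveyev and M.~Yamashita, Categorically Morita equivalent compact quantum groups, \emph{Doc. Math.} 23 (2018).

\bibitem[NSSS]{NSSS} M.~Neufang, P.~Salmi, A.~Skalski and N.~Spronk, Contractive idempotents on locally compact quantum groups, \emph{Indiana Univ. Math. J.} 62 (2013).

\bibitem[PV]{PV} S.~Popa and S.~Vaes, Representation theory for subfactors, $\lambda$-lattices and $C^*$-tensor categories, \emph{Comm. Math. Phys.} 340 (2015).

\bibitem[R1]{R1} D.~Rider, Central idempotent measures on unitary groups, \emph{Canad. J. Math.} 22 (1970).

\bibitem[R2]{R2} D.~Rider, Central idempotent measures on compact groups, \emph{Trans. Amer. Math. Soc.} 186 (1973).

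\bibitem[SS]{SS} P.~Salmi and A.~Skalski, Idempotent states on locally compact quantum groups, \emph{Q. J. Math.} 63 (2012).

\bibitem[Sa]{Sa} T.~Sanders, A quantitative version of the non-abelian idempotent theorem, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem[Wo]{Wo} S.~L.~Woronowicz, Compact quantum groups, in \emph{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998.

\end{thebibliography}

\end{document}
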